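# Diffusion and microscopic clustering in stochastic conformal field theory at arbitrary switching rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of the stochastic conformal field theory of Bernard and Doyon, in which reflecting impurities of density $2\eta$ switch on and off at rate $\nu$. No Markovian limit is taken. For all $\eta,\nu>0$ we prove that any finite number of distinct energy trajectories become independent Brownian motions. This gives the limiting law of stress-tensor correlations throughout the diffusive window, with the factorized steady state as a special case. The diffusion constant $D$ obeys an exact minimum-dissipation principle. It is of order $\nu/\eta^2$ for slow switching, and $4\eta D=1-\eta/2\nu+O(\eta^2/\nu^2)$ for fast switching. Its limiting value is half the one originally predicted. Although the steady state is factorized, the medium is never insulating: Fourier's law holds at every switching rate.

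## I. Introduction

In a clean one-dimensional conformal field theory (CFT), energy travels along light rays. Bernard and Doyon [1] asked what dilute impurities do to this motion, and modelled them by mirrors that switch at random. They argued that the steady state factorizes on microscopic lengths, which they read as a signature of localization. They also obtained diffusive hydrodynamic equations, but only in a Markovian limit of fast switching.

At finite switching rate, a trajectory returns to impurities that remember its previous visit. Two nearby trajectories can also travel together for arbitrarily long times. Is transport still diffusive, and with which constant? Does factorization hold, and does it prevent conduction?

Later work on random CFT treated random velocity fields, either static [2] or noisy [3]. For mirrors, the closest results concern a single trajectory at $\nu=\infty$. This is the stochastic Lorentz gas, whose diffusion constant [4] and central limit theorem [5] are known. Walks on dynamical percolation [6] do have environmental memory, but they carry their own noise, whereas here the motion is deterministic once the switching history is given. We know of no earlier proof of diffusion or factorization for the model of [1] at finite $\nu$.

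In this letter we answer these questions for every $\nu>0$. The tools are a variational principle of Thomson type, akin to those of [7], martingale methods [8,9], and a new estimate on the time two trajectories spend together. The proofs are in the Supplementary Material (SM).

## II. Switching impurities and random trajectories

*Time evolution.* We use the model of [1], with unit velocity. The impurity positions form a Poisson process $X\subset\mathbb R$ of intensity $2\eta$. Each impurity is initially on or off with probability $1/2$, and changes state at rate $\nu$, independently of the others.

Let $T^\pm=(h\pm p)/2$, with $h$ and $p$ the energy and momentum densities. The evolution is defined by
$$T^\epsilon(x,t)=T^{\epsilon_0}(x_0).\tag{1}$$
Here $(\epsilon_0,x_0)$ is reached by following the light ray through $(\epsilon,x,t)$ backward to time $0$, with a reflection at each impurity that is on. We write $\langle\cdots\rangle$ for the quantum average in the initial state, and $\mathbb E$ for the average over impurities.

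*Initial states.* We assume that the one-point functions are bounded, with limits $\langle T^\epsilon\rangle_{\rm l}$ and $\langle T^\epsilon\rangle_{\rm r}$ as $x\to-\infty$ and $x\to+\infty$. We also assume clustering:
$$\Big\langle\prod_k T^{\epsilon_k}(x_k)\Big\rangle-\prod_k\langle T^{\epsilon_k}(x_k)\rangle\to0\tag{2}$$
when all $|x_k|$ and all mutual distances tend to infinity. The asymptotic energy densities are $h_{\rm l}$ and $h_{\rm r}$.

*Independent trajectories.* Consider $N$ fields
$$\mathcal O_k=T^{\epsilon_k}(a_k\sqrt t+\xi_k,\;t+\tau_k),\tag{3}$$
with fixed parameters such that the triples $(\epsilon_k,a_k,\xi_k-\epsilon_k\tau_k)$ are distinct. This only excludes two fields on the same light ray.

**Theorem 1.** *For all $\eta,\nu>0$ there is $D\in(0,\infty)$ with the following property. Rescale space by $\sqrt t$ and time by $t$. As $t\to\infty$, the backward trajectories of the fields (3) converge in law to independent Brownian motions started at the $a_k$, with variance $2D$ per unit time. Their mean square displacements also converge. Jointly with the paths, their chiralities at time $0$ converge to fair signs, independent of each other and of the Brownian motions.*

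## III. Factorization at large times

Let $G(a)$ be the probability that a centred Gaussian of variance $2D$ is less than $a$, and put
$$H(a)=h_{\rm l}+(h_{\rm r}-h_{\rm l})G(a).$$
Let $\Theta_1,\dots,\Theta_N$ be independent. The variable $\Theta_k$ takes each of the values $\langle T^\pm\rangle_{\rm r}$ with probability $G(a_k)/2$, and each of $\langle T^\pm\rangle_{\rm l}$ with probability $(1-G(a_k))/2$.

**Theorem 2.** *As $t\to\infty$, jointly in law,*
$$\langle\mathcal O_k\rangle\to\Theta_k\quad(1\le k\le N),\qquad \Big\langle\prod_k\mathcal O_k\Big\rangle\to\prod_k\Theta_k.\tag{4}$$
*If the initial $N$-point function is bounded, then also $\mathbb E\langle\prod_k\mathcal O_k\rangle\to\prod_k\frac12H(a_k)$.*

Indeed, by Theorem 1 the endpoints of the trajectories move away from the origin and from each other in probability. Their sides and chiralities have the limiting law that defines the $\Theta_k$. Equations (1) and (2) then give (4).

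*Microscopic clustering.* Setting all $a_k=0$ proves the steady-state formula of [1], under two provisos. First, boundedness amounts to a short-distance cutoff. Without one, the singularities of the correlators need not be integrable under $\mathbb E$, although (4) still holds. Second, fields on a common ray must be excluded, because (1) makes them the same operator with probability at least $e^{-\eta|\tau_k-\tau_l|}$ at all times.

*Self-averaging.* Apply (4) to two points and use dominated convergence. For every fixed interval $I$, however short,
$$\frac1{|I|}\int_I\langle h(a\sqrt t+x,t)\rangle\,dx\to H(a)$$
in mean square. The same average of $\langle p\rangle$ tends to $0$. The solution of the heat equation is therefore seen in a single typical sample.

For an initial step with $\langle p\rangle=0$, let $Q_t$ be the energy gained by the right half-line. The same argument, with the tail bound from (8) in the SM, gives
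$$Q_t/\sqrt t\to(h_{\rm l}-h_{\rm r})\sqrt{D/\pi}$$
in mean square. The energy transferred across a nonzero step thus grows without bound.

## IV. Diffusive transport from slow to fast switching

*Minimum dissipation.* A *unit current* is a family of locally absolutely continuous functions $j_A(x)$, indexed by the finite subsets $A\subset X$. It must depend on $X$ measurably and covariantly under translations, and satisfy
$$j_\emptyset=1,\qquad j_{A\cup\{y\}}(y)=j_A(y)\quad\text{for }y\in X\setminus A.\tag{5}$$
The $j_A$ are the coefficients of a current expanded in products of switch variables. Condition (5) says that this current has mean one and vanishes at any impurity that is on. Its dissipation per unit length is
$$\mathcal E(j)=\mathbb E\sum_{A\ne\emptyset,\ \min A\in[0,1]}\|j_A\|_{|A|}^2,\qquad \|f\|_n^2=\int_{\mathbb R}\Big(2\nu n\,f^2+\frac{f'^2}{2\nu n}\Big)dx.$$

**Theorem 3.** *The diffusion constant satisfies*
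$$\frac1D=\min_j\mathcal E(j)=4\eta\,\Phi(\eta/\nu),\tag{6}$$
*where $\Phi(\alpha)$ is nondecreasing, $\Phi(\alpha)/\alpha$ is nonincreasing, and*
$$\max\big(\sqrt{1+\alpha},\ \alpha/4\big)\le\Phi(\alpha)\le1+\alpha.\tag{7}$$
*Moreover $\Phi(\alpha)=1+\alpha/2+O(\alpha^2)$ as $\alpha\to0$.*

*Slow switching.* It follows that $D\sim c_0\nu/\eta^2$ as $\nu\to0$, for a constant $c_0\in[\frac14,1]$. Memory slows transport, but does not stop it at any $\nu>0$.

*Fast switching.* The equations $\partial_th+\partial_xp=0$ and $\partial_tp+\partial_xh=-2\eta p$ of [1] give $D=1/(2\eta)$. Theorem 3 gives $D<1/(4\eta)$ for every finite $\nu$, with $D\to1/(4\eta)$ as $\nu\to\infty$.

The reason is that fast switching renews the states of the impurities but leaves their positions fixed. A trajectory then performs a simple random walk on $X$, and $1/(4\eta)$ is the known value for that walk [4,5]. The equations of [1] describe a variant in which the positions are renewed as well.

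*Fourier's law.* Keep only the impurities in $(0,L)$. Prepare the two clean half-lines with uniform energy densities $h_{\rm l},h_{\rm r}$ and zero momentum. Let $J_L$ be the large-time energy current, averaged over the switching at fixed $X$.

**Theorem 4.** *For all $\eta,\nu>0$, $\ LJ_L\to D(h_{\rm l}-h_{\rm r})$ in probability as $L\to\infty$.*

In an Anderson insulator, by contrast, the conductance decays exponentially with $L$.

## V. Conclusion

At every switching rate, stochastic CFT has (1) a microscopically factorized large-time state and (2) normal heat conduction. Both reflect the Brownian behaviour of the trajectories, so factorization in this model does not imply localization of energy. We have not obtained a closed form for $\Phi$, and our limits hold in law, in probability or in mean square rather than almost surely.

## Supplementary Material

Put $\rho=2\eta$, $m=2\nu$ and $\alpha=\rho/m$. The switches are stationary and reversible. A backward trajectory of chirality $\epsilon$ therefore has the law of a particle $z_s=(x_s,v_s)$ moving forward in time with $v_0=-\epsilon$. We use this description from now on.

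Let $\chi_y=1$ if the impurity $y$ is off and $\chi_y=-1$ if it is on, and set $\chi_A=\prod_{y\in A}\chi_y$. Write $\nabla_y$ for the change of a function when $\chi_y$ flips. The operator $K=-\nu\sum_y\nabla_y$ satisfies $K\chi_A=m|A|\chi_A$.

A *gap* is an interval between consecutive impurities. A *collision* is any arrival at an impurity, on or off. The filtration $\mathcal F_s$ is generated by $X$ and the switches up to time $s$. Constants may depend on $\eta$ and $\nu$, except in part F.

### A. The environment seen from one trajectory

Let $\omega_s$ consist of $v_s$ and the configuration $(X,\chi(s))$ seen from $x_s$. This is a Markov process, with semigroup $P_s$. Let $\pi$ be its initial law when $v_0$ is a fair sign.

For each switching history, the motion is a bijection of $\mathbb R\times\{\pm1\}$ that preserves Lebesgue measure. Averaging over starting points in a long interval gives three facts:

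- The law $\pi$ is stationary.
- The stationary process is invariant under reversal of both time and velocity.
- Collisions occur at mean rate $\rho$, and seen from a typical collision the other impurities are Poisson.

If $v_0$ is prescribed, the mean of a nonnegative function of one trajectory and its environment is at most twice its stationary value. We use this throughout.

*Steering.* Condition on $X$ and on $\chi$ at two times. In between, the switches are independent two-state bridges. Take a unit-speed path from the particle's current state that turns only at impurities and has its ends off $X$. It is followed with probability at least $c>0$, where $c$ does not depend on the two conditioned configurations.

*Ergodicity.* Let $f$ be bounded and invariant, so that $f(\omega_S)=f(\omega_0)$ almost surely. By steering along the straight path, $f(\omega_0)$ equals $f$ of the environment at time $S$ seen from $(x_0+v_0S,v_0)$. Given $v_0$, these two environments become independent as $S\to\infty$. Hence $f$ depends only on $v$. Since reflections occur, $f$ is constant.

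*Moments.* The *box* of the particle is the interval between the nearest impurities on each side that are on. Its midpoint $\psi_s$ changes only at flips, so
$$W_t=\psi_t-\psi_0+\int_0^t(K\psi)_s\,ds$$
is a martingale with stationary increments. The variables $\psi-x$ and $K\psi$ have all moments and do not depend on $v$.

By time reversal, $\widehat W_t=\psi_0-\psi_t+\int_0^t(K\psi)_s\,ds$ has the same law as $W_t$. As in [9], $\psi_t-\psi_0=(W_t-\widehat W_t)/2$. Burkholder's inequality for $t\ge1$, and the unit speed for $t\le1$, give
$$\mathbb E|x_t-x_0|^4\le Ct^2.\tag{8}$$

Switching off one wall of the box moves $\psi$ by half an exponential variable of mean $1/\eta$. The two walls thus contribute $1/\eta^2$ to $\mathbb E_\pi\sum_y(\nabla_y\psi)^2$. By flip symmetry, switching on contributes the same amount. Therefore $\mathbb E_\pi W_t^2=2\nu t/\eta^2$, and
$$\limsup_{t\to\infty}\frac{\mathbb E_\pi(x_t-x_0)^2}{2t}\le\frac{\nu}{\eta^2}.\tag{9}$$

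### B. A harmonic coordinate

Let $R=\inf\mathcal E$. The trial current in part F shows that $R<\infty$. Since $\|f\|_n^2\ge2f(y)^2$ for every $y$, the singletons alone give $R\ge2\rho$. The same inequality shows that the unit currents of finite dissipation form a closed affine subspace of a Hilbert space. There is therefore a unique minimizer $j$.

For $A\ne\emptyset$ set $u_A=j_A'/(m|A|)$. Two kinds of variation preserve (5):

- adding to $j_A$ a bump supported in a gap;
- adding to $j_A$ and $j_{A\cup\{y\}}$ the same bump, whose support meets $X$ only at $y\notin A$.

To make such a variation covariant, label the impurities relative to a base impurity and repeat the variation at every base point. Keep only bumps whose norm is below a fixed bound, and give each the sign that decreases the dissipation. Minimality then forces each individual first variation to vanish almost surely. This yields
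$$j_A'=m|A|u_A,\qquad u_A'=m|A|j_A\qquad\text{in gaps},\tag{10}$$
$$[u_A]_y+[u_{A\cup\{y\}}]_y=0\qquad(y\notin A),\tag{11}$$
where $[\cdot]_y$ is the jump at $y$. Define $u_\emptyset$ to be a step function obeying (11) with $A=\emptyset$. Now set
$$\varphi(x,v,\chi)=\sum_A\big(u_A(x)+v\,j_A(x)\big)\chi_A.$$

*Slope.* The function $e(x)=\sum_Am|A|(u_A^2+j_A^2)$ is stationary in $x$. By translation covariance its mean is $R$, so the series for $\varphi$ converges in $L^2(\chi)$ for almost every $x$.

By (10), $\sum_Au_Aj_A$ has derivative $e$ in each gap. This series converges uniformly on the gap, because its terms and their derivatives have summable integrals there. By (5) and (11), its jumps cancel in pairs. Solving for the term $u_\emptyset$ gives, up to an additive constant,
$$\varphi(z_s,\chi(s))=\int_0^{x_s}e(x)\,dx+\gamma(\omega_s),\tag{12}$$
where $\gamma=v+\sum_{A\ne\emptyset}\big((u_A+vj_A)\chi_A-u_Aj_A\big)$ is finite $\pi$-almost surely.

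*Martingale property.* Equation (10) says that $v\partial_x\varphi=K\varphi$ in gaps. By (5), the part of $\varphi$ odd in $v$ contains the factor $1+\chi_y$ at $x=y$. By (11), the jump of $\varphi$ at $y$ contains the factor $1-\chi_y$. Hence $\varphi$ does not change at a collision, whether the particle is reflected or transmitted.

Let $N_y$ count the flips of $y$. It follows that
$$M_t:=\varphi(z_t,\chi(t))-\varphi(z_0,\chi(0))=\sum_y\int_0^t\nabla_y\varphi\,(dN_y-\nu\,ds),\tag{13}$$
with the integrand evaluated just before time $s$.

To justify the infinite sums, take $x_0$ uniform in $[0,1]$ and keep only the sets $A\subset[-n,n]$, with $n>t+1$. Then (13) is a finite pathwise identity. Given $X$, the law of $(z_s,\chi(s))$ is dominated by Lebesgue measure on $|x|\le t+1$ times the fair product law of $\chi$. The mean square truncation error on either side is thus at most a constant times
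$$\mathbb E\int_{|x|\le t+1}\sum_{A\not\subset[-n,n]}|A|(u_A^2+j_A^2)\,dx,$$
which tends to $0$. Translation covariance then gives (13) for each fixed $x_0$.

Finally, orthogonality of the $\chi_A$ gives
$$\nu\,\mathbb E_\pi\sum_y(\nabla_y\varphi)^2=2R.\tag{14}$$

### C. Separation of two trajectories

With the switches frozen, a box together with its two velocities forms a circle, and the motion is a rotation of this circle. For two particles $z,z'$, let $d$ be their distance along the circle. Set $d=\infty$ if they are in different boxes.

Call a family of events $E_s$ *rare* if $t^{-1}\int_0^t\mathbb P(E_s)\,ds\to0$ as $t\to\infty$.

**Lemma.** *Consider two trajectories launched from deterministic points at times $\le0$. The points may depend on $t$. If $1/d_0$ is bounded in probability, then $\{|x_s-x_s'|\le r\}$ is rare for every $r$.*

*Step 1: opposite velocities.* Put $Z_s=\varphi(z_s,\chi(s))-\varphi(z_s',\chi(s))$. The function $f(Z)=\sqrt{1+Z^2}$ is Lipschitz and strictly convex. By (13) and (14), for fixed $B$ and $S$ there is $c>0$ such that
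$$c\int_0^t\mathbb P\big(|Z_s|\le B,\ |Z_{s+S}-Z_s|\ge2\big)ds\le\int_0^t\mathbb E\big[f(Z_{s+S})-f(Z_s)\big]ds.$$
The right side equals $\int_0^S\mathbb E[f(Z_{t+u})-f(Z_u)]\,du=O(\sqrt t)$.

On $\{|x_s-x'_s|\le r\}$, equation (12) bounds $|Z_s|$ by
$$\int_{x_s-r}^{x_s+r}e\,dx+|\gamma(\omega_s)|+|\gamma(\omega'_s)|,$$
which is bounded in probability uniformly in $s$. Hence
$$\{|x_s-x'_s|\le r,\ |Z_{s+S}-Z_s|\ge2\}\quad\text{is rare}.\tag{15}$$

Call a particle *good* at time $s$ if three conditions hold:

- $v_s\big[\varphi(x_s+v_sS,v_s,\chi(s+S))-\varphi(z_s,\chi(s))\big]\ge1$;
- both $x_s$ and $x_s+v_sS$ are farther than $\delta$ from $X$;
- at most $n$ impurities lie between these two points.

By (12) and $R>0$, the probability of being good is arbitrarily close to $1$, uniformly in $s$, if we choose $S$ large, then $\delta$ small and $n$ large.

Condition on $\mathcal F_s$ and $\chi(s+S)$, which determine goodness. If both particles are good, then with probability at least $c(S,\delta,n)>0$ all the impurities ahead of them within distance $S$ are off during $[s+\delta,s+S-\delta]$. Both then travel straight, and if $v_s\ne v_s'$ this forces $|Z_{s+S}-Z_s|\ge2$. By (15),
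$$\{|x_s-x_s'|\le r,\ v_s\ne v_s'\}\quad\text{is rare}.\tag{16}$$

*Step 2: equal velocities, at distance in $[\delta,r]$.* We may take $\delta$ as small as we like. With probability close to $1$, for suitable $S$ and $n$, both particles are farther than $\delta$ from $X$, each has an impurity ahead within distance $S$, and at most $n$ impurities lie within $r+S+1$ of $x_s$.

During $[s+\delta,s+S+\delta]$, require the next impurity of the front particle to be on and the other nearby ones to be off. This has conditional probability bounded below. After the front particle reflects, the event (16) holds for a time $\delta$. So this case is rare too, for every $\delta>0$.

*Step 3: equal velocities, at distance below $\delta$.* Put $V=d^{-1}\mathbf 1_{\{d<\delta\}}$. This quantity changes only at flips, and we compare its upward and downward jumps. Call an impurity *isolated* if no other lies within $2\delta$ of it.

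Let $d^y$ be the value of $d$ after flipping $y$. The expected sum of the upward jumps of $V$ is at most
$$\nu\,\mathbb E\int_0^t\sum_y\frac1{d^y}\mathbf 1_{\{d^y<\min(d,\delta)\}}\,ds.\tag{17}$$

Cut time at every collision of either particle and at every flip within distance $\delta$ of $x_s$. On each piece, $\min(d,\delta)$ and all $\min(d^y,\delta)$ are constant. If the indicator for $y$ equals $1$, the short arc joining the particles in the flipped configuration passes through $y$. Both particles are then within $\delta$ of $y$, and the rear one collides within time $d^y$.

Each pair consisting of an impurity $y$ and a piece thus contributes at most $1$ to the integral. Apart from the last piece, which contributes $O(1)$, there are three cases.

(a) The piece ends with a flip. Let $n_\delta$ be the number of impurities within $\delta$ of $x_s$. The expected number of such pairs is at most $2\nu t\,\mathbb E_\pi n_\delta^2\le C\delta t$.

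(b) The piece ends with a collision and $y$ is not isolated. The struck impurity is within $\delta$ of $y$, so it is not isolated either. The collision statistics of part A bound the expected number of such pairs by $C\delta t$.

(c) The piece ends with a collision and $y$ is isolated. Then the rear particle strikes $y$. The flipped switch would have sent it after the front particle, so the actual switch sends it the opposite way. For a time $\delta$ the particles then have opposite velocities, stay within $3\delta$ of each other, and make no collision. These time intervals are disjoint, so by (16) their expected number is $o(t)$.

Hence (17) is at most $C\delta t+o(t)$, with $C$ independent of $\delta\le1$.

Let $\Lambda_t$ count the times up to $t$ at which one particle strikes an isolated impurity while the other follows in the same gap, with the same velocity, at distance $d<\delta$. With probability $1-e^{-\nu d}\ge\nu d\,e^{-\nu\delta}$, that impurity flips before the follower arrives. In that case $V$ drops from $1/d$ to $0$. Each such time therefore produces an expected drop of at least $\nu e^{-\nu\delta}$, and different times produce different drops.

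The drops sum to at most $V_0$ plus the upward jumps. Restricting to $\{V_0\le\sqrt t\}$, whose probability tends to $1$, we obtain
$$\mathbb E\big[\Lambda_t;\,V_0\le\sqrt t\,\big]\le C\delta t+o(t).$$

Now suppose that $v_s=v'_s$ and $|x_s-x_s'|<\delta$. Outside an event of probability $C\delta+2e^{-\rho S}$, the point $x_s$ is farther than $\delta$ from $X$, and its next impurity is isolated and within distance $S$. Then $\Lambda$ increases during $[s,s+S]$. Together with Steps 1 and 2, this gives
$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbb P(|x_s-x_s'|\le r)\,ds\le C(S+1)\delta+2e^{-\rho S}.$$
Let $\delta\to0$ and then $S\to\infty$. ∎

### D. Loss of chirality

We show that
$$\|P_tv\|_{L^2(\pi)}\to0.\tag{18}$$

Fix $\theta>0$ and set $F(t)=\theta^{-1}\int_t^{t+\theta}P_uv\,du$. This function is bounded by $1$ and is $(2/\theta)$-Lipschitz in $t$. The process $Y_s=F(t-s,\omega_s)$ is a martingale. For fixed $S$,
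$$\mathbb E_\pi(Y_S-Y_0)^2=\|F(t-S)\|^2-\|F(t)\|^2\to0,$$
because $\|F(t)\|$ is nonincreasing.

Let $\ell$ be the length of the initial gap and $\ell'$ that of a neighbouring gap. For integers $k\ge1$ and $k'\ge0$, there is a path that returns to $z_0$ at time $\tau=2k\ell+2k'\ell'$. Functions of $\chi(0)$ and of $\chi(\tau)$ have correlation at most $e^{-m\tau}$. Writing $\bar F$ for the average of $F$ over $\chi$, steering along this loop gives, for $\tau\le S$,
$$\big(\bar F(t-\tau)-\bar F(t)\big)^2+(1-e^{-2m\tau})\operatorname{Var}_\chi F(t)\le c^{-1}\,\mathbb E\big[(Y_S-Y_0)^2\,\big|\,X,v_0\big].$$
Here $c>0$ depends on $X$ and the loop but not on $t$. Both terms on the left therefore tend to $0$ in probability.

Almost surely $\ell/\ell'$ is irrational. For any $\zeta>0$, the return times are then $\zeta$-dense beyond a finite random threshold. So for $S$ large, with probability close to $1$, $\bar F(t)$ is within $2\zeta/\theta+o(1)$ of
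$$\frac2S\int_{S/2}^S\bar F(t-u)\,du.$$
This is an average of expected displacements over a time $S/2$, divided by $S/2$. By (8), its norm is $O(S^{-1/2})$ uniformly in $t$.

Hence $F(t)\to0$ in probability, and so in $L^2$. Finally $\|P_tv-F(t)\|\le\|v-F(0)\|$, which tends to $0$ with $\theta$. This proves (18).

### E. Proof of Theorem 1

Shift time by a constant so that all $N$ trajectories have started by time $0$. We first check that each pair satisfies the hypothesis of the Lemma.

If $a_k\ne a_l$, then $d_0\to\infty$. If $a_k=a_l$, the law of $d_0$ does not depend on $t$, so we only need $d_0>0$. If the earlier trajectory has not been reflected when the later one starts, this follows from the assumption on the triples. Otherwise its position at that time is a constant plus an integer combination of impurity positions. The rightmost reflector has a nonzero coefficient, so coincidence has probability zero.

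Let $M^k$ be the martingales (13). By ergodicity and (14), the predictable variance of $M^k_t$, divided by $t$, tends to $2R$. The Lindeberg condition follows from (14) by dominated convergence.

The predictable covariance of two of these martingales is
$$\nu\int_0^t\sum_y\nabla_y\varphi(z_s)\,\nabla_y\varphi(z_s')\,ds.$$
Its integrand is uniformly integrable, by Cauchy–Schwarz and (14). By the Lemma, times with $|x_s-x_s'|\le2r$ contribute $o(t)$ in mean. At other times, each $y$ is farther than $r$ from one of the particles. These times contribute at most
$$Ct\Big(\mathbb E_\pi\sum_{|y-x|>r}(\nabla_y\varphi)^2\Big)^{1/2},$$
and the bracket vanishes as $r\to\infty$. The covariance is therefore $o(t)$.

We now use the martingale central limit theorem [10]. It states that square-integrable martingales converge in law to a Brownian motion if their predictable covariances converge in probability to its covariances and their jumps satisfy the Lindeberg condition. The rescaled $M^k$ thus converge to independent Brownian motions of variance $2R$.

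By (8), (12) and the spatial ergodic theorem for $e$,
$$\frac{M_t-R\,(x_t-x_0)}{\sqrt t}\to0\quad\text{in probability}.$$
The positions therefore have the required finite-dimensional limits, with $D=1/R$. The bound (8) gives tightness by Kolmogorov's criterion, and also convergence of second moments.

For the chiralities, fix $S$ and condition on the history up to a time $S$ before the end. With probability tending to $1$, the particles are then more than $2S$ apart. They meet disjoint sets of impurities in the remaining time, so their final velocities are conditionally independent. The conditional means are values of $P_Sv$, and the positions change by at most $S$. Let $t\to\infty$, then $S\to\infty$, and use (18). ∎

### F. Proof of Theorem 3

We have shown that $1/D=R$. Rescaling $x$ gives $R=2\rho\,\Phi(\alpha)$, which is (6).

*Monotonicity.* Write $m\mathcal E=m^2\mathcal A+\mathcal B$. The nonnegative forms $\mathcal A,\mathcal B$ and the constraints (5) do not involve $m$. Hence $mR$ is nondecreasing in $m$, which means that $\Phi(\alpha)/\alpha$ is nonincreasing.

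Next, keep each impurity with probability $\theta$ to form a set $X'$. The functions $\mathbb E[j_A\mid X']$, for $A\subset X'$, form a unit current for $X'$. A nonempty set $A$ survives with probability $\theta^{|A|}\le\theta$. Jensen's inequality gives $R(\theta\rho,m)\le\theta R(\rho,m)$, so $\Phi$ is nondecreasing.

*Upper bound.* Take $j_A(x)=\prod_{y\in A}e^{-\kappa|x-y|}$ and put $w=\rho/\kappa$. Poisson averaging gives
$$\mathbb E\sum_{|A|=n}j_A(0)^2=\frac{w^n}{n!},\qquad \mathbb E\sum_{|A|=n}j_A'(0)^2=\kappa^2n\frac{w^n}{n!}.$$
Hence $\mathcal E=mwe^w+\kappa^2(e^w-1)/m$. Choose $\kappa=\rho+m$, so that $w=\alpha/(1+\alpha)$. Then
$$\Phi\le\frac12\Big[(1-w)e^w+(1+\alpha)\frac{e^w-1}{w}\Big]\le\frac12\big[1+(1+\alpha)(1+w)\big]=1+\alpha.$$

*Lower bounds.* Equation (9) gives $D\le\nu/\eta^2$, that is, $\Phi\ge\alpha/4$.

For the other bound, put $q=e^{-m|y|}$. The norm $\|\cdot\|_n$ has reproducing kernel $\frac12e^{-mn|x-x'|}$, so
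$$\|f\|_n^2\ge2\,\frac{f(0)^2-2q^nf(0)f(y)+f(y)^2}{1-q^{2n}},\tag{19}$$
with equality for combinations of the kernels at $0$ and $y$.

For the minimizer, define
$$U(x)=\mathbb E\,j_{\{0\}}(x;X\cup\{0\}),\qquad U_y(x)=\mathbb E\,j_{\{0\}}(x;X\cup\{0,y\})-U(x).$$
Then $U(0)=1$ and $U_y(0)=0$. Put $b=U(y)+U_y(y)$. The minimizer is unique, hence reflection symmetric. By (5), the function $\bar j_y=\mathbb E\,j_{\{0,y\}}(\cdot\,;X\cup\{0,y\})$ therefore equals $b$ at both $0$ and $y$.

The Fock expansion [11] of a square-integrable Poisson functional $f$ gives
$$\mathbb Ef^2\ge(\mathbb Ef)^2+\rho\int\big(\mathbb E[f(X\cup\{y\})-f(X)]\big)^2dy.$$
Apply this to the singletons, apply Jensen's inequality to the pairs, and discard the larger sets:
$$\frac R\rho\ge\|U\|_1^2+\rho\int\Big(\|U_y\|_1^2+\frac12\|\bar j_y\|_2^2\Big)dy.$$
By (19) and Cauchy–Schwarz, the integrand is at least
$$\frac{2(b-U(y))^2}{1-q^2}+\frac{2b^2}{1+q^2}\ge U(y)^2.$$
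Since $U(0)=1$, it follows that
$$\frac R\rho\ge\int\Big((m+\rho)U^2+\frac{U'^2}{m}\Big)dx\ge2\sqrt{1+\alpha}.$$
This completes (7).

*First correction.* It remains to prove $\Phi\le1+\alpha/2+O(\alpha^2)$. Divide $X$ into blocks, pairing mutual nearest neighbours and leaving all other points single.

For a single point use $j_{\{y\}}=e^{-m|x-y|}$, which has squared norm $2$. For a pair $\{0,\ell\}$, put $q=e^{-m\ell}$ and $b=q(1+q^2)/2$. Take $j_{\{0\}}$, $j_{\{\ell\}}$ and $j_{\{0,\ell\}}$ to be the optimizers of (19) with values $(1,b)$, $(b,1)$ and $(b,b)$ at $(0,\ell)$. Their squared norms add up to $4+2q^2$. For general $A$, multiply the factors from the different blocks. The result satisfies (5).

On $[0,\ell]$ we have
$$j_{\{0\}}=e^{-mx}-q^2\sinh(mx),\qquad j_{\{0,\ell\}}=b\,\frac{\cosh(m(2x-\ell))}{\cosh(m\ell)},$$
with exponential tails outside. It follows that $|j_A|$ and $|j_A'|/(2m|A|)$ are both at most $\prod_{y\in A}e^{-m|x-y|}$.

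Sets with $|A|\ge3$ therefore contribute at most $5m\sum_{n\ge3}n\alpha^n/n!=O(\rho\alpha^2)$. Two impurities at distance $\ell$ fail to form a block with probability at most $3\rho\ell$, and their term is then at most $C(1+m\ell)e^{-2m\ell}$. Such pairs also contribute $O(\rho\alpha^2)$. Hence
$$R\le2\rho+\rho^2\int_0^\infty2e^{-2m\ell}\,d\ell+O(\rho\alpha^2)=2\rho\big(1+\alpha/2+O(\alpha^2)\big).\qquad∎$$

### G. Proof of Theorem 4

A particle leaves the finite sample almost surely, since all its impurities are eventually off together for a time longer than $2L$. Write $\tilde u+v\tilde j$ for the probability of leaving through $L$, as a function of the initial $(x,v,\chi)$. Write $u+vj$ for the series $\varphi$ restricted to $A\subset(0,L)$.

Both functions solve $v\partial_xf=Kf$ in gaps. In both, the odd part is continuous and vanishes at impurities that are on, while the even part jumps only at such impurities. As $K$ is symmetric and annihilates constants, the two quantities
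$$g=\mathbb E_\chi\tilde j,\qquad \mathbb E_\chi\big[u\tilde j-j\tilde u\big]$$
do not depend on $x$. By (1), $J_L=g\,(h_{\rm l}-h_{\rm r})$.

The boundary conditions are $\tilde u=\tilde j$ at $0$ and $\tilde u=1-\tilde j$ at $L$. Equating the second conserved quantity at the two ends, and using $\mathbb E_\chi j=1$, gives
$$\mathbb E_\chi\big[(u+j)\tilde j\big](L)-\mathbb E_\chi\big[(u-j)\tilde j\big](0)=1.$$
At both ends $0\le\tilde j\le\frac12$, so $\mathbb E_\chi\tilde j^2\le g/2$. Also $\operatorname{Var}_\chi(u\pm j)\le2e/m$. Cauchy–Schwarz then yields
$$\big|\,g\,\big(u_\emptyset(L)-u_\emptyset(0)+2\big)-1\,\big|\le\sqrt{g/m}\,\Big(\sqrt{e(0)}+\sqrt{e(L)}\Big).$$

By part B, $(u_\emptyset(L)-u_\emptyset(0))/L\to R$ in probability, and the law of $e(L)$ does not depend on $L$. Hence $gL$ is bounded in probability. The right side therefore tends to zero, and $gL\to1/R=D$. ∎
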